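\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\X}{{\mathcal X}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\HR}{{\mathcal H}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the criterion for entropic curvature]{A short proof of the Rapaport--Samson criterion\\ for entropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rapaport and Samson showed that the entropic curvature of a graph with a reversible generator is at least $-2\log K$, where the constant $K$ is computed from geodesics of length two. Their proof rests on Samson's asymptotic analysis of Schr\"odinger bridges as the temperature tends to zero. We give an elementary proof, with the same constant and the same bridge, on every locally finite graph. A Kantorovich potential turns the generator into a finite nilpotent matrix. The bridge at zero temperature is then a limit of positive curves built from the exponential of this matrix. Along these curves the criterion follows from two differentiations and the inequality $e^s\geq 1+s$. The only result quoted in the proof is Kantorovich duality for finitely supported measures.
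\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and plan of the paper}

In the theory of Lott, Sturm and Villani \cite{LV09,Stu06}, a lower bound on curvature is a convexity property of the entropy along geodesics of probability measures. Several versions of this idea exist for graphs. Erbar and Maas \cite{EM12} construct a new metric on the set of probability measures. Gozlan, Roberto, Samson and Tetali \cite{GRST14}, Hillion \cite{Hil14a,Hil14b} and L\'eonard \cite{Leo16} keep the distance $W_1$ and single out some of its geodesics. We are concerned with the notion that Samson \cite{Sam22} derived from L\'eonard's geodesics, the \emph{Schr\"odinger bridges at zero temperature}.

Consider a graph space $(\X,d,m,L)$, that is, a graph with a generator $L$ and a reversible measure $m$. For a finitely supported probability measure $\nu$, put $\HR(\nu|m):=\sum_x\nu(x)\log(\nu(x)/m(x))$, with $0\log0=0$. Two such measures $\nu_0,\nu_1$ determine a $W_1$-optimal coupling $\widehat\pi$ and a bridge $(\widehat\nu_t)_{t\in[0,1]}$. Both are described in Section \ref{sec:frame}.

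\begin{definition}[\cite{Sam22,RS23}]
Let $C$ be a real function on couplings. The entropy is called $C$-displacement convex when
\begin{equation}\label{convex}
\HR(\widehat\nu_t|m)\leq(1-t)\HR(\nu_0|m)+t\,\HR(\nu_1|m)-\frac{t(1-t)}2\,C(\widehat\pi)
\end{equation}
for all finitely supported $\nu_0,\nu_1$ and all $t\in(0,1)$. The entropic curvature $\kappa$ is the supremum of the real numbers $c$ for which this holds with $C=c\,T_2$, where
\[
T_2(\pi):=\sum_{x,y}d(x,y)\big(d(x,y)-1\big)\,\pi(x,y).
\]
\end{definition}

The main theorem of Rapaport and Samson \cite[Theorem 2]{RS23} is the bound
\[
\kappa\geq-2\log K,
\]
valid on every graph space. The constant $K$ is controlled by the jump rates in balls of radius two, and it is estimated in \cite{RS23} for Cayley graphs, Ising models and Gibbs measures on $\Z^n$. The proof starts from the main technical result of \cite{Sam22}, which bounds the limit of the second derivative of the entropy as the temperature vanishes.

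The purpose of this paper is to prove the theorem without that analysis. There are three steps.
\begin{enumerate}[(i)]
\item We keep only the jumps that increase a Kantorovich potential by one. This gives a finite nilpotent matrix $N$, and the bridges between Dirac measures are expressed exactly through $e^{tN}$.
\item The coupling $\widehat\pi$ is a limit of couplings $f(x)e^N(x,y)g(y)$ with $f,g>0$. Both sides of \eqref{convex} are continuous functions of the coupling, so only these couplings have to be treated. No derivative is ever passed to a limit.
\item For such a coupling, the bridge is the product of the positive functions $fe^{tN}$ and $e^{(1-t)N}g$. We differentiate its entropy twice and test the definition of $K$ on its flux.
\end{enumerate}

Section \ref{sec:frame} fixes the notation. Section \ref{sec:main} states the criterion as Theorem \ref{main}, together with its companion for weak transport costs, Theorem \ref{weak}, which comes out of the same computation. Section \ref{sec:comp} compares the argument with earlier work and gives the origin of its ingredients. Steps (i) and (ii) are the two lemmas of Appendix A, and step (iii) is carried out in Appendix B.

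\section{Framework -- bridges at zero temperature}\label{sec:frame}

A \emph{graph space} $(\X,d,m,L)$ consists of a connected, locally finite, simple graph with vertex set $\X$ and graph distance $d$, a measure $m:\X\to(0,\infty)$, and a Markov generator $L$ such that
\[
L(x,y)>0\iff d(x,y)=1,\qquad\qquad m(x)L(x,y)=m(y)L(y,x).
\]
The degrees, the measure and the rates need not be bounded. We write
\[
[x,y]:=\{z\in\X\mid d(x,z)+d(z,y)=d(x,y)\},\qquad ]x,y[\;:=[x,y]\setminus\{x,y\}.
\]
The matrix entry $L^{d(x,y)}(x,y)$ is the sum, over the geodesics from $x$ to $y$, of the product of the rates along the geodesic. It equals $1$ when $x=y$. With the convention $0^0=1$, set
\[
p_t(x,y):=\frac{t^{d(x,y)}}{d(x,y)!}\,L^{d(x,y)}(x,y).
\]
In this notation, the bridge of \cite{Sam22,RS23} from $\delta_x$ to $\delta_y$ is the curve of probability measures
\begin{equation}\label{dirac}
\nu_t^{x,y}(z):=\1_{[x,y]}(z)\,\frac{p_t(x,z)\,p_{1-t}(z,y)}{p_1(x,y)},\qquad t\in[0,1].
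\end{equation}
For a finitely supported probability measure $\pi$ on $\X\times\X$, let
\[
\nu_t^\pi:=\sum_{x,y}\pi(x,y)\,\nu_t^{x,y}.
\]
In particular $\nu_0^\pi$ and $\nu_1^\pi$ are the marginals of $\pi$.

Let $\nu_0,\nu_1$ be finitely supported probability measures. The minimum of $\sum d(x,y)\pi(x,y)$ over their couplings is $W_1(\nu_0,\nu_1)$, and the couplings that attain it are called \emph{$W_1$-optimal}. They form a compact convex set. On this set the strictly convex function
\[
\pi\mapsto\HR(\pi|R),\qquad R(x,y):=m(x)\,p_1(x,y),
\]
has a unique minimizer $\widehat\pi$. The \emph{Schr\"odinger bridge at zero temperature} is $\widehat\nu_t:=\nu_t^{\widehat\pi}$.

\begin{remark}
This variational description of the coupling selected by the slowing down procedure is due to L\'eonard \cite[Theorem 2.1]{Leo16}. We recall why it holds, although positive temperatures play no role below. Let $P_\varepsilon$ be the transition kernel of the minimal chain generated by $L$. Rates are bounded on each ball, so $P_\varepsilon(x,y)=\varepsilon^{d(x,y)}\big(p_1(x,y)+O(\varepsilon)\big)$. The Schr\"odinger problem at temperature $\varepsilon$ therefore minimizes
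\[
\sum_{x,y}\pi(x,y)\log\frac{\pi(x,y)}{m(x)P_\varepsilon(x,y)}=\log(1/\varepsilon)\sum_{x,y}d(x,y)\pi(x,y)+\HR(\pi|R)+O(\varepsilon)
\]
over the couplings of $\nu_0$ and $\nu_1$, and the error is uniform in $\pi$. Comparison with $\widehat\pi$ shows that every limit point of the minimizers as $\varepsilon\to0$ is $W_1$-optimal and has entropy at most $\HR(\widehat\pi|R)$. Hence it is $\widehat\pi$.
\end{remark}

\section{Main results for a general graph space}\label{sec:main}

We first recall the constant $K$ of \cite{RS23}. For $d(x,z)=2$ and $y\in\,]x,z[$, let
\[
\ell(x,y,z):=\frac{L(x,y)L(y,z)}{L^2(x,z)},\qquad \mathcal L^2(x,z):=\sqrt{L^2(x,z)L^2(z,x)}.
\]
Thus $\ell(x,\cdot,z)$ is a probability measure on $]x,z[$.

A set $S\subset\X\times\X$ is \emph{$d$-cyclically monotone} if $\sum_i d(x_i,y_i)\leq\sum_i d(x_i,y_{i+1})$ for all $(x_1,y_1),\dots,(x_n,y_n)$ in $S$, indices being taken modulo $n$. For $j=1,2$, let $E_j(S)$ be the set of pairs $(\gamma_i,\gamma_{i+j})$, where $(\gamma_0,\dots,\gamma_n)$ is a geodesic with $(\gamma_0,\gamma_n)\in S$ and $0\leq i\leq n-j$. For $\alpha,\beta:\X\times\X\to[0,\infty)$, put
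\[
\Phi_S(\alpha,\beta):=\sum_{(x,z)\in E_2(S)}\mathcal L^2(x,z)\prod_{y\in]x,z[}\left(\frac{\beta(x,y)}{L(x,y)}\,\frac{\alpha(z,y)}{L(z,y)}\right)^{\ell(x,y,z)},
\]
\[
\|\alpha\|_\leftarrow^2:=\sum_z\Big(\sum_{y:\,(y,z)\in E_1(S)}\alpha(z,y)\Big)^2,\qquad
\|\beta\|_\rightarrow^2:=\sum_x\Big(\sum_{y:\,(x,y)\in E_1(S)}\beta(x,y)\Big)^2.
\]
Then
\[
K(S):=\sup\big\{\Phi_S(\alpha,\beta)\ \big|\ \|\alpha\|_\leftarrow=\|\beta\|_\rightarrow=1\big\},\qquad K:=\sup_S K(S),
\]
where $S$ ranges over the $d$-cyclically monotone sets, and $K(S)=0$ if $E_2(S)$ is empty. The function $\Phi_S$ is homogeneous of degree one in each argument, and it vanishes when $\|\alpha\|_\leftarrow=0$ or $\|\beta\|_\rightarrow=0$. So if $K<\infty$, every finite $d$-cyclically monotone set $S$ satisfies
\begin{equation}\label{defK}
\Phi_S(\alpha,\beta)\leq K\,\|\alpha\|_\leftarrow\|\beta\|_\rightarrow\qquad\text{for all }\alpha,\beta\geq0.
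\end{equation}

\begin{theorem}[Rapaport--Samson {\cite[Theorem 2]{RS23}}]\label{main}
On any graph space $(\X,d,m,L)$, inequality \eqref{convex} holds with $C=-2(\log k)\,T_2$ for every $k\in(0,\infty)$ such that $k\geq K$. Consequently $\kappa\geq-2\log K$ if $K>0$, and $\kappa=+\infty$ if $K=0$.
\end{theorem}

The proof is in Appendix B.

{\bf Comments:}
\begin{enumerate}[(i)]
\item The definition in \cite{RS23} asks for the existence of a bridge satisfying \eqref{convex}. Theorem \ref{main} gives the inequality for the bridge selected by the slowing down procedure, as the definition in \cite{Sam22} requires.
\item The form of the criterion used in the applications of \cite{RS23} follows at once. For $x\in\X$, let
\[
K_x:=\sup_a\sum_{z:\,d(x,z)=2}L^2(x,z)\prod_{y\in]x,z[}\left(\frac{a(y)}{L(x,y)}\right)^{2\ell(x,y,z)},
\]
where $a$ ranges over the probability measures on the neighbours of $x$. Reversibility gives $\ell(x,y,z)=\ell(z,y,x)$. The inequality $2rs\leq r^2+s^2$, applied to each term of $\Phi_S$, then gives $2\Phi_S(\alpha,\beta)\leq(\|\alpha\|_\leftarrow^2+\|\beta\|_\rightarrow^2)\sup_xK_x$. Hence $K\leq\sup_xK_x$ and $\kappa\geq-2\log\sup_xK_x$.
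\end{enumerate}

The modified logarithmic Sobolev inequality obtained in \cite{RS23} for general graph spaces comes from the weak transport costs
\[
\widetilde T_\rightarrow(\pi):=\sum_x\frac{\big(\sum_yd(x,y)\pi(x,y)\big)^2}{\sum_y\pi(x,y)},\qquad
\widetilde T_\leftarrow(\pi):=\sum_y\frac{\big(\sum_xd(x,y)\pi(x,y)\big)^2}{\sum_x\pi(x,y)},
\]
where $0/0=0$. The criterion for these costs needs only one more application of the Cauchy--Schwarz inequality.

\begin{theorem}[Rapaport--Samson {\cite[Theorem 3(i)]{RS23}}]\label{weak}
If $K\leq1$, then \eqref{convex} holds with $C=(1-K^2)\max(\widetilde T_\rightarrow,\widetilde T_\leftarrow)$ and with $C=(1-K)(\widetilde T_\rightarrow+\widetilde T_\leftarrow)$.
\end{theorem}

\section{Comparison with earlier work}\label{sec:comp}

\subsection{The proof of Rapaport and Samson}
The only earlier proof of Theorem \ref{main} known to us is the original one. It quotes Lemma 3.1, Lemma 3.4 and Theorem 3.5 of \cite{Sam22}. There the entropy is differentiated twice at positive temperature, and the result is estimated as the temperature tends to zero and the mass outside the geodesics disappears. The outcome is a lower bound involving four families of ratios of conditional laws, each with its own support. In \cite{RS23} this bound is symmetrized and compared with $K$ by a convexity argument. Here the asymptotic analysis is replaced by Lemmas \ref{nilpotent} and \ref{density}, the lower bound by the identity \eqref{hessian}, and all denominators are positive. The test functions $\alpha,\beta$ of our last step are those of \cite{RS23}, written for the positive curves used here.

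The results of \cite{Sam22} also assume uniform bounds on $m$ and $L$. To remove them, \cite{RS23} places the supports inside a finite convex set, that is, a finite set containing $[x,y]$ whenever it contains $x$ and $y$. Such a set does not always exist. In $\Z^3$ with the $\ell^\infty$ graph distance, the points $(0,\pm1,j+1)$ are midpoints of the pair $(\pm1,0,j)$, and the points $(\pm1,0,j+2)$ are midpoints of the pair $(0,\pm1,j+1)$. A convex set containing $(\pm1,0,0)$ is therefore infinite. The present proof does not need this reduction. Its set $Z$ only has to contain geodesics along which the potential increases at unit rate, and it is always finite.

\subsection{Origin of the ingredients}
The product form of a Schr\"odinger bridge is classical. L\'eonard \cite{Leo17} used it to differentiate the entropy at positive temperature.

At zero temperature, the closest work is that of Hillion \cite{Hil14a,Hil14b} on graphs with the counting measure. He orients the edges by means of the $W_1$-optimal couplings, proves that oriented paths are geodesics, and factors his interpolations into two functions that are polynomial in $t$. He also computes the second derivative of the entropy from a measure on oriented triples whose total mass is constant in time \cite[Section 3]{Hil14b}. Lemma \ref{nilpotent} and identity \eqref{hessian} are weighted matrix versions of these ideas. Hillion bounds the second derivative in terms of oriented degrees and treats product graphs. The constant $K$ came later, in \cite{RS23}.

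Lemma \ref{density} is a case of the classical fact that an entropy minimizer under linear constraints lies in the closure of the associated exponential family; see \cite{Csi75} and \cite[Section 3]{CS04}. We include a proof by penalization. Thanks to this lemma, we never have to determine the support of $\widehat\pi$ or solve a Schr\"odinger system.

\section{Appendix A}

Fix two finitely supported probability measures $\nu_0,\nu_1$ on $\X$. Kantorovich duality \cite[Theorem 5.10 and Particular Case 5.16]{Vil09} provides a $1$-Lipschitz function $\varphi:\X\to\R$ such that
\[
W_1(\nu_0,\nu_1)=\sum_x\varphi(x)\big(\nu_1(x)-\nu_0(x)\big).
\]
Let $\Delta(x,y):=d(x,y)-\varphi(y)+\varphi(x)\geq0$, and write $x\preceq y$ when $\Delta(x,y)=0$. In the identity
\[
\Delta(x,z)+\Delta(z,y)=\Delta(x,y)+\big[d(x,z)+d(z,y)-d(x,y)\big]
\]
all four terms are non-negative. Therefore
\begin{equation}\label{order}
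x\preceq z\preceq y\quad\iff\quad x\preceq y\ \text{ and }\ z\in[x,y].
\end{equation}
In particular $\preceq$ is transitive. Define
\[
Z:=\{z\mid a\preceq z\preceq b\text{ for some }a\in\supp\nu_0,\ b\in\supp\nu_1\},\qquad
S:=\{(x,y)\in Z\times Z\mid x\preceq y\}.
\]
By \eqref{order} and local finiteness, $Z$ is finite. Let $N$ be the matrix indexed by $Z$ with
\[
N(x,y):=\begin{cases}L(x,y)&\text{if }(x,y)\in S\text{ and }d(x,y)=1,\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{nilpotent}
The set $S$ and the matrix $N$ have the following properties.
\begin{enumerate}[(i)]
\item A coupling of $\nu_0$ and $\nu_1$ is $W_1$-optimal if and only if it is carried by $S$.
\item The set $S$ is $d$-cyclically monotone. If $(x,y)\in S$, and a geodesic from $x$ to $y$ visits $z$ and then $w$, then $(z,w)\in S$. In particular $E_j(S)=\{(x,y)\in S\mid d(x,y)=j\}$.
\item For $x,y\in Z$ and $t\geq0$, one has $e^{tN}(x,y)=\1_S(x,y)\,p_t(x,y)$.
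\end{enumerate}
\end{lemma}

\begin{proof}
(i) The cost of a coupling $\pi$ exceeds $W_1(\nu_0,\nu_1)$ by $\sum\Delta(x,y)\pi(x,y)$. A pair in $\supp\nu_0\times\supp\nu_1$ satisfies $\Delta=0$ exactly when it belongs to $S$.

(ii) For pairs $(x_i,y_i)\in S$, one has $\sum_id(x_i,y_i)=\sum_i\big(\varphi(y_{i+1})-\varphi(x_i)\big)\leq\sum_id(x_i,y_{i+1})$. In the second assertion, \eqref{order} gives $x\preceq z\preceq w\preceq y$, and then $z,w\in Z$ by transitivity.

(iii) Consider a path of $n$ steps from $x$ to $y$, with $N>0$ at each step. Then $n=\varphi(y)-\varphi(x)\leq d(x,y)\leq n$, so the path is a geodesic and $(x,y)\in S$. Conversely, if $(x,y)\in S$, every geodesic from $x$ to $y$ is such a path by (ii). Hence $N^n(x,y)=L^n(x,y)$ if $(x,y)\in S$ and $n=d(x,y)$, and $N^n(x,y)=0$ otherwise.
\end{proof}

Let $\Pc(S)$ be the simplex of probability measures on $S$.

\begin{lemma}\label{density}
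The coupling $\widehat\pi$ is a limit of measures $\pi\in\Pc(S)$ of the form
\begin{equation}\label{product}
\pi(x,y)=f(x)\,e^N(x,y)\,g(y),\qquad f,g:Z\to(0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Let $\pi_n$ minimize over $\Pc(S)$ the continuous function
\[
F_n(\pi):=\HR(\pi|R)+n\sum_{x\in Z}\big(\nu_0^\pi(x)-\nu_0(x)\big)^2+n\sum_{y\in Z}\big(\nu_1^\pi(y)-\nu_1(y)\big)^2.
\]
Let $\lambda$ be the uniform probability measure on $S$. Replacing $\pi_n$ by $(1-s)\pi_n+s\lambda$ changes $F_n$ by $\lambda(\{\pi_n=0\})\,s\log s+O(s)$ as $s\downarrow0$. By minimality, $\pi_n>0$ on $S$. The partial derivative
\[
\frac{\partial F_n}{\partial\pi(x,y)}(\pi_n)=1+\log\frac{\pi_n(x,y)}{R(x,y)}+2n\big(\nu_0^{\pi_n}(x)-\nu_0(x)\big)+2n\big(\nu_1^{\pi_n}(y)-\nu_1(y)\big)
\]
therefore takes the same value at all $(x,y)\in S$. Since $\1_S(x,y)R(x,y)=m(x)e^N(x,y)$, the measure $\pi_n$ has the form \eqref{product}.

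Next, $F_n(\pi_n)\leq F_n(\widehat\pi)=\HR(\widehat\pi|R)$, and $\HR(\cdot|R)$ is bounded on $\Pc(S)$. So any limit point of $(\pi_n)$ has marginals $\nu_0,\nu_1$ and entropy at most $\HR(\widehat\pi|R)$. It is $W_1$-optimal by Lemma \ref{nilpotent}(i), hence equal to $\widehat\pi$.
\end{proof}

\section{Appendix B}

\subsection{Proof of Theorem \ref{main}}
We keep the notation of Appendix A. Let $\pi\in\Pc(S)$ have the form \eqref{product}, and put $H(t):=\HR(\nu_t^\pi|m)$. We shall show that
\begin{equation}\label{goal}
H''(t)\geq-2(\log k)\,T_2(\pi),\qquad t\in[0,1].
\end{equation}
This implies $H(t)\leq(1-t)H(0)+tH(1)+t(1-t)(\log k)\,T_2(\pi)$. For fixed $t$, both sides are continuous functions of $\pi\in\Pc(S)$. By Lemma \ref{density} the inequality then holds for $\widehat\pi$, which is the theorem.

\emph{The second derivative.} Regard $f$ as a row vector and $g$ as a column vector, and set
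\[
u:=fe^{tN},\qquad v:=e^{(1-t)N}g,\qquad \nu:=\nu_t^\pi,\qquad h:=\nu/m.
\]
Then $u\geq f>0$ and $v\geq g>0$ on $Z$, and $\nu$ is carried by $Z$. By \eqref{dirac}, \eqref{order} and Lemma \ref{nilpotent}(iii),
\[
e^N(x,y)\,\nu_t^{x,y}(z)=e^{tN}(x,z)\,e^{(1-t)N}(z,y),\qquad x,y,z\in Z.
\]
Multiply by $f(x)g(y)$, sum over $x$ and $y$, and differentiate in $t$. With pointwise products of functions on $Z$, this gives
\[
\nu=u\cdot v,\qquad \nu'=uN\cdot v-u\cdot Nv,\qquad \nu''=uN^2\cdot v-2\,uN\cdot Nv+u\cdot N^2v.
\]
For $(x,z)\in E_2:=E_2(S)$, let
\[
q(x,z):=u(x)L^2(x,z)v(z),\qquad D(x,z):=\sum_{y\in]x,z[}\ell(x,y,z)\log\frac{h(x)h(z)}{h(y)^2}.
\]
The weight $u(x)N(x,y)N(y,z)v(z)$ on $Z^3$ equals $q(x,z)\ell(x,y,z)$ if $(x,z)\in E_2$ and $y\in\,]x,z[$, and it vanishes otherwise. Its marginals in $x$, $y$ and $z$ are $u\cdot N^2v$, $uN\cdot Nv$ and $uN^2\cdot v$. Therefore
\[
\sum_Z\nu''\log h=\sum_{E_2}qD,\qquad\qquad \sum_Z\frac{(\nu')^2}{\nu}=A^2+B^2-2\sum_{E_2}q,
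\]
where $A,B\geq0$ are defined by
\[
A^2:=\sum_Z\frac{(uN\cdot v)^2}{\nu},\qquad B^2:=\sum_Z\frac{(u\cdot Nv)^2}{\nu}.
\]
Since $\nu$ has constant mass, $H''=\sum_Z\nu''\log h+\sum_Z(\nu')^2/\nu$. Thus
\begin{equation}\label{hessian}
H''=A^2+B^2+\sum_{E_2}q\,(D-2).
\end{equation}
Differentiating Lemma \ref{nilpotent}(iii) twice at $t=1$ gives $(N^2e^N)(x,y)=d(x,y)(d(x,y)-1)\,e^N(x,y)$. Hence, with matrix products,
\begin{equation}\label{mass}
\sum_{E_2}q=uN^2v=fN^2e^Ng=T_2(\pi).
\end{equation}

\emph{The criterion.} Define $\alpha$ and $\beta$ on $Z\times Z$ by
\[
\alpha(z,y):=\frac{u(y)N(y,z)v(z)}{\sqrt{\nu(z)}},\qquad \beta(x,y):=\frac{u(x)N(x,y)v(y)}{\sqrt{\nu(x)}},
\]
and extend them by zero. Then $\|\alpha\|_\leftarrow=A$ and $\|\beta\|_\rightarrow=B$. Let $(x,z)\in E_2$ and $y\in\,]x,z[$. Reversibility gives $\mathcal L^2(x,z)=L^2(x,z)\sqrt{m(x)/m(z)}$ and $L(y,z)/L(z,y)=m(z)/m(y)$, so
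\[
\mathcal L^2(x,z)\,\frac{\beta(x,y)}{L(x,y)}\,\frac{\alpha(z,y)}{L(z,y)}
=q(x,z)\,\frac{\sqrt{m(x)m(z)}}{m(y)}\,\frac{\nu(y)}{\sqrt{\nu(x)\nu(z)}}
=q(x,z)\,\frac{h(y)}{\sqrt{h(x)h(z)}}.
\]
Take the geometric mean over $y$ with weights $\ell(x,y,z)$, and sum over $(x,z)\in E_2$. By \eqref{defK},
\begin{equation}\label{test}
\sum_{E_2}q\,e^{-D/2}=\Phi_S(\alpha,\beta)\leq KAB\leq\frac k2\,(A^2+B^2).
\end{equation}
We insert this in \eqref{hessian} and use $e^s\geq1+s$ with $s=-D/2-\log k$:
\[
H''\geq\sum_{E_2}q\,\big(2e^{-D/2-\log k}+D-2\big)\geq-2(\log k)\sum_{E_2}q.
\]
By \eqref{mass}, this is \eqref{goal}.

For the last sentence of the theorem, take $k=K$ if $0<K<\infty$, and let $k\downarrow0$ if $K=0$. There is nothing to prove if $K=\infty$.\qed

\subsection{Proof of Theorem \ref{weak}}
The costs $\widetilde T_\rightarrow$ and $\widetilde T_\leftarrow$ are continuous on $\Pc(S)$, because each of their terms is at most $\max_Sd^2$ times its denominator. As above, it is enough to prove $H''\geq C(\pi)$ for $\pi$ of the form \eqref{product}. From \eqref{hessian}, the inequality $D-2\geq-2e^{-D/2}$ and \eqref{test}, we get
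\[
H''\geq A^2+B^2-2KAB\geq\max\big\{(1-K^2)A^2,\ (1-K^2)B^2,\ (1-K)(A^2+B^2)\big\}.
\]
Since $e^{tN}v=e^Ng$, the Cauchy--Schwarz inequality gives
\[
B^2=\sum_xf(x)\sum_ze^{tN}(x,z)\,\frac{(Nv)(z)^2}{v(z)}\geq\sum_xf(x)\,\frac{(Ne^Ng)(x)^2}{(e^Ng)(x)}=\widetilde T_\rightarrow(\pi).
\]
The last equality uses $(Ne^N)(x,y)=d(x,y)\,e^N(x,y)$, which again follows from Lemma \ref{nilpotent}(iii). In the same way,
\[
A^2=\sum_yg(y)\sum_z\frac{(uN)(z)^2}{u(z)}\,e^{(1-t)N}(z,y)\geq\sum_yg(y)\,\frac{(fNe^N)(y)^2}{(fe^N)(y)}=\widetilde T_\leftarrow(\pi).
\]
As $K\leq1$, both assertions follow.\qed

\begin{thebibliography}{99}

\bibitem{Csi75}
Imre Csisz\'ar.
\newblock $I$-divergence geometry of probability distributions and minimization problems.
\newblock {\em The Annals of Probability}, 3(1):146--158, 1975.

\bibitem{CS04}
Imre Csisz\'ar and Paul C. Shields.
\newblock Information theory and statistics: a tutorial.
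\newblock {\em Foundations and Trends in Communications and Information Theory}, 1(4):417--528, 2004.

\bibitem{EM12}
Matthias Erbar and Jan Maas.
\newblock Ricci curvature of finite Markov chains via convexity of the entropy.
\newblock {\em Archive for Rational Mechanics and Analysis}, 206(3):997--1038, 2012.

\bibitem{GRST14}
Nathael Gozlan, Cyril Roberto, Paul-Marie Samson, and Prasad Tetali.
\newblock Displacement convexity of entropy and related inequalities on graphs.
\newblock {\em Probability Theory and Related Fields}, 160(1-2):47--94, 2014.

\bibitem{Hil14a}
Erwan Hillion.
\newblock $W_{1,+}$-interpolation of probability measures on graphs.
\newblock arXiv:1402.3438, 2014.

\bibitem{Hil14b}
Erwan Hillion.
\newblock Entropy along $W_{1,+}$-geodesics on graphs.
\newblock arXiv:1406.5089, 2014.

\bibitem{Leo16}
Christian L\'eonard.
\newblock Lazy random walks and optimal transport on graphs.
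\newblock {\em The Annals of Probability}, 44(3):1864--1915, 2016.

\bibitem{Leo17}
Christian L\'eonard.
\newblock On the convexity of the entropy along entropic interpolations.
\newblock In {\em Measure Theory in Non-Smooth Spaces}, pages 194--242. De Gruyter Open, 2017.

\bibitem{LV09}
John Lott and C\'edric Villani.
\newblock Ricci curvature for metric-measure spaces via optimal transport.
\newblock {\em Annals of Mathematics}, 169(3):903--991, 2009.

\bibitem{RS23}
Martin Rapaport and Paul-Marie Samson.
\newblock Criteria for entropic curvature on graph spaces.
\newblock arXiv:2303.15874, 2023.

\bibitem{Sam22}
Paul-Marie Samson.
\newblock Entropic curvature on graphs along Schr\"odinger bridges at zero temperature.
\newblock {\em Probability Theory and Related Fields}, 184(3-4):859--937, 2022.

\bibitem{Stu06}
Karl-Theodor Sturm.
\newblock On the geometry of metric measure spaces.
\newblock {\em Acta Mathematica}, 196(1):65--131, 2006.

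\bibitem{Vil09}
C\'edric Villani.
\newblock {\em Optimal Transport: Old and New}.
\newblock Grundlehren der Mathematischen Wissenschaften 338. Springer, 2009.

\end{thebibliography}

\end{document}
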